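\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\exM}{ex_{\mathcal{M}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Periodicity of extremal functions]{A short proof of periodicity for the extremal functions of matroids of bounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35}

\begin{document}

\begin{abstract}
Let $\cM$ be a minor-closed class of matroids of bounded branch-width, all representable over one finite field.
Kapadia proved that the largest size of a simple rank-$n$ member of $\cM$ is a rational multiple of $n$ plus an eventually periodic term.
We give a short proof by a pumping argument, in which well-quasi-ordering serves only to bound the size of the excluded minors.
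The same argument produces extremal matroids of bounded path-width.
\end{abstract}

\maketitle

\section{Introduction}

The largest number of edges in a simple $n$-vertex graph with no $C_4$-minor is $\lfloor 3(n-1)/2 \rfloor$.
Mader \cite{Mader} showed that excluding any fixed minor forces a linear bound, and Eppstein \cite{Eppstein} asked whether the leading coefficient is always rational.
Kapadia and Norin \cite{KapadiaNorin} proved that every proper minor-closed class of graphs behaves like our example: for large $n$, the maximum is a rational multiple of $n$ plus a periodic term.

For a class of matroids $\cM$, the corresponding \emph{extremal function} is
\[ \exM(n) = \max\{ |E(M)| : M \in \cM \text{ is simple and } r(M) = n \}, \]
where we take the maximum of the empty set to be zero.
Geelen, Gerards and Whittle \cite{GGW2015} conjectured the same behaviour for minor-closed classes of matroids whose extremal functions grow linearly.
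We give a new proof of the following case, which is due to Kapadia.

\begin{theorem}[{\cite[Theorem 1.1]{Kapadia}}] \label{thm:main}
Let $\F$ be a finite field and let $\cM$ be a minor-closed class of $\F$-representable matroids of bounded branch-width.
Then there exist positive integers $p, m$ and rationals $\Delta, a_0, \ldots, a_{p-1}$ such that $\exM(n) = \Delta n + a_i$ for all $n > m$ with $n \equiv i \pmod p$.
\end{theorem}

Kapadia also showed that $\exM$ is attained by matroids of bounded path-width. We recover this in Theorem~\ref{thm:path}.

The proof in \cite{Kapadia} shortens a matroid by taking minors.
It needs linked branch decompositions and Tutte's Linking Theorem to find these minors, and it controls their densities with pruned sequences and repeated use of a well-quasi-ordering of rooted configurations.
We avoid all of these by allowing the shortened matroid not to be a minor of the original.
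Instead, we assign one of finitely many \emph{types} to each subtree of a decomposition, in such a way that subtrees of equal type can be exchanged without leaving $\cM$.
The part lying between two nested subtrees of equal type can then be removed or repeated.
It suffices to consider finitely many such parts, and $\Delta$ is the largest of their densities.
The only outside result that we need is the well-quasi-ordering theorem of Geelen, Gerards and Whittle \cite{GGW2002}, on which \cite{Kapadia} also relies. We apply it once.

Several of the ideas come from earlier work.
Building extremal matroids by repeating one part of density $\Delta$ is the plan of \cite{Kapadia}.
Hlin\v{e}n\'y \cite{Hlineny2003, Hlineny2006} introduced parse trees for represented matroids and showed that finite tree automata recognize the classes considered here, and Kr\'al' \cite{Kral} computes ranks from finitely many states along a decomposition.
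Our version of parse trees is essentially Forney's tree realizations of linear codes \cite{Forney, Kashyap}, and our types are modelled on the folios of Robertson and Seymour \cite{RobertsonSeymour}.
Removing and inserting bounded parts of a tree is the method of Parikh \cite{Parikh}; see Fischer and Makowsky \cite{FischerMakowsky} for analogues of his theorem for structures of bounded width.
The last step resembles the periodicity of knapsack functions \cite{GilmoreGomory}.
We do not assume any result from these papers.

Sections \ref{sec:pieces} and \ref{sec:branch} contain the linear algebra and the facts about branch-width.
In Section~\ref{sec:rational} we identify $\Delta$, and in Section~\ref{sec:extremal} we prove Theorem~\ref{thm:main}.

\section{Pieces} \label{sec:pieces}

Fix a finite field $\F$ and a positive integer $w$, and let $W = \F^w$.
A \emph{piece} on a finite set $E$ is a subspace $X$ of $\F^E \times W$. We call the members of $E$ its \emph{elements}.
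One should think of $E$ as a set of vectors, and read $(x, a) \in X$ as saying that their linear combination with coefficients $x$ is the boundary vector named by $a$.
Two pieces are \emph{isomorphic} if they differ only in the names of their elements.

Let $X^0 = \{x : (x, 0) \in X\}$, and let $M(X)$ be the matroid on $E$ represented by any matrix with null space $X^0$.
Its rank is
\[ r(X) = |E| - \dim X^0. \]
For disjoint sets $C, D \subseteq E$, the piece
\[ X \backslash D / C = \{ (x|_{E - (C \cup D)}, a) : (x, a) \in X \text{ and } x|_D = 0 \} \]
is a \emph{minor} of $X$, and is a \emph{restriction} if $C$ is empty.
On null spaces this is ordinary deletion and contraction, so
\begin{equation} \label{eq:minor}
M(X \backslash D / C) = M(X) \backslash D / C.
\end{equation}

\subsection*{Products and types}

Let $X$ and $Y$ be pieces on disjoint sets, and let $R$ be a subspace of $W^3$.
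The \emph{product} $X *_R Y$ is the piece on the union of these sets that consists of all $(x, y, c)$ such that
\[ (x, a) \in X, \quad (y, b) \in Y \quad \text{and} \quad (a, b, c) \in R \quad \text{for some } a, b \in W. \]

Fix an integer $k \geq 2$, to be chosen in Lemma~\ref{lem:recognize}.
The \emph{type} of a piece consists of two sets: the isomorphism classes of its minors with at most $k$ elements, and those of its restrictions with at most $k$ elements.
As $\F$ is finite, there are only finitely many types.

\begin{lemma} \label{lem:product}
The type of $X *_R Y$ and the integer $r(X) + r(Y) - r(X *_R Y)$ are determined by $R$ and the types of $X$ and $Y$.
\end{lemma}

\begin{proof}
By the definitions, deleting or contracting an element of $X *_R Y$ is the same as doing so in the factor that contains it.
So the minors of $X *_R Y$ are exactly the pieces $X' *_R Y'$ with $X'$ a minor of $X$ and $Y'$ a minor of $Y$, and likewise for restrictions.
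This proves the first assertion.

For the second, consider the following subspaces of $W$:
\[ X^- = \{a : (0, a) \in X\}, \qquad X^+ = \{a : (x, a) \in X \text{ for some } x\}. \]
The type of $X$ determines both, since $X^-$ is the only restriction of $X$ with no elements and $X^+$ is the largest minor of $X$ with no elements.
Let
\[ Q = \{(a, b) : (a, b, 0) \in R\}, \qquad V = \{(x, a, y, b) \in X \times Y : (a, b) \in Q\}. \]
The projection of $V$ to $(x, y)$ has image $(X *_R Y)^0$ and kernel isomorphic to $Q^- = Q \cap (X^- \times Y^-)$.
The projection of $V$ to $(a, b)$ has image $Q^+ = Q \cap (X^+ \times Y^+)$ and kernel isomorphic to $X^0 \times Y^0$.
Computing $\dim V$ in these two ways gives
\begin{align*}
r(X) + r(Y) - r(X *_R Y) &= \dim (X *_R Y)^0 - \dim X^0 - \dim Y^0 \\
&= \dim Q^+ - \dim Q^-. \qedhere
\end{align*}
\end{proof}

\subsection*{Parse trees}

A \emph{binary tree} is a finite rooted tree in which every non-leaf vertex has a left and a right child.
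A \emph{subtree} always consists of a vertex and all its descendants.
A \emph{parse tree} is a binary tree $T$ in which each leaf is labelled by a one-element piece, that is, a subspace of $\F \times W$, and each other vertex is labelled by a subspace of $W^3$.

Taking products from the leaves up to the root gives a piece $X(T)$ whose elements are the leaves of $T$.
We write $|T|$ for the number of leaves, and we define $M(T)$, $r(T)$ and the type of $T$ to be those of $X(T)$.
The type of a vertex is the type of the subtree rooted there.

\begin{lemma} \label{lem:replace}
Let $T'$ be obtained from a parse tree $T$ by replacing a subtree $S$ with a parse tree $S'$ of the same type.
Then $T'$ has the same type as $T$, every vertex of $T$ outside $S$ keeps its type, and
\[ r(T') - r(T) = r(S') - r(S). \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:product} in turn at each vertex above $S$, on the way to the root.
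The subtrees at the other vertices outside $S$ are unchanged.
\end{proof}

\section{Branch decompositions} \label{sec:branch}

For a matroid $M$ on $E$ and a set $A \subseteq E$, let $\lambda_M(A) = r_M(A) + r_M(E - A) - r(M)$.
Given a representation of $M$, we write $\spn{A}$ for the span of the columns in $A$.
Then $\lambda_M(A)$ is the dimension of the \emph{boundary} $\spn{A} \cap \spn{E - A}$ of $A$.

A \emph{branch decomposition} of a non-empty matroid $M$ is a binary tree with leaf set $E$.
The leaf sets of its subtrees are said to be \emph{displayed}, and its \emph{width} is the maximum of $\lambda_M$ over the displayed sets.
The \emph{branch-width} of $M$ is the least width of a branch decomposition.
Suppressing the root gives the usual definition. (Some authors add one to the width, which makes no difference here.)

\begin{theorem}[Geelen, Gerards and Whittle \cite{GGW2002}] \label{thm:wqo}
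If $\F$ is a finite field, then every infinite set of $\F$-representable matroids of bounded branch-width has two members such that one is isomorphic to a minor of the other.
\end{theorem}

From now on, $\cM$ is a minor-closed class of $\F$-representable matroids of branch-width at most $w$.
If its members have bounded rank, then Theorem~\ref{thm:main} holds with $\Delta = 0$.
We therefore assume that their ranks are unbounded, so that every rank occurs.

\begin{lemma} \label{lem:recognize}
The integer $k$ can be chosen so that the type of a piece $X$ determines whether $M(X)$ is a simple member of $\cM$.
\end{lemma}

\begin{proof}
Let $M$ be a minor-minimal $\F$-representable matroid outside $\cM$.
Deleting an element of $M$ gives a member of $\cM$, and restoring one element raises each value of $\lambda$ by at most one. So $M$ has branch-width at most $w + 1$.
By Theorem~\ref{thm:wqo}, there are finitely many such $M$ up to isomorphism. Let $k \geq 2$ bound their sizes.

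Now an $\F$-representable matroid belongs to $\cM$ if and only if all its minors with at most $k$ elements do.
It is simple if and only if all its restrictions with at most two elements are.
The lemma follows from (\ref{eq:minor}).
\end{proof}

We fix this value of $k$. Next we turn branch decompositions into parse trees.

\begin{lemma} \label{lem:parse}
Every non-empty $M \in \cM$ equals $M(T)$ for some parse tree $T$.
\end{lemma}

\begin{proof}
Take a representation $(v_e : e \in E)$ of $M$ and a branch decomposition of width at most $w$.
For $A \subseteq E$ and $x \in \F^A$, write $\varphi(x) = \sum_{e \in A} x_e v_e$.
For each displayed set $A$, choose a linear map $\pi_A$ from $W$ onto the boundary of $A$, and let
\[ X_A = \{(x, a) \in \F^A \times W : \varphi(x) = \pi_A(a)\}. \]
Label each leaf $e$ by $X_{\{e\}}$. Label a vertex whose children display $A$ and $B$ by
\[ R = \{(a, b, c) : \pi_A(a) + \pi_B(b) = \pi_{A \cup B}(c)\}. \]
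Clearly $X_A *_R X_B \subseteq X_{A \cup B}$.
Conversely, if $(x, y, c) \in X_{A \cup B}$, then the vector $\varphi(x) = \pi_{A \cup B}(c) - \varphi(y)$ lies in both $\spn{A}$ and $\spn{E - A}$, so it equals $\pi_A(a)$ for some $a$.
Similarly $\varphi(y) = \pi_B(b)$ for some $b$, and then $(a, b, c) \in R$.
Hence $X_A *_R X_B = X_{A \cup B}$.
The resulting parse tree $T$ thus has $X(T) = X_E$, and $M(X_E) = M$.
\end{proof}

We also need to compare the values of $\exM$ at consecutive ranks.

\begin{lemma} \label{lem:step}
For all $n \geq 1$, we have $\exM(n-1) \geq \exM(n) - 2|W|$.
\end{lemma}

\begin{proof}
It suffices to show that each simple rank-$n$ matroid $M \in \cM$ has a hyperplane that misses at most $2|W|$ elements.
We may assume that its ground set $E$ has more than $|W|$ elements.
In a branch decomposition of width at most $w$, choose a minimal displayed set $A$ with $|A| > |W|$. Then $|A| \leq 2|W|$.
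In a representation of $M$, the elements of $A$ are distinct vectors, while the boundary of $A$ contains at most $|W|$ vectors.
So $E - A$ does not span $A$, and is therefore contained in a hyperplane.
\end{proof}

\section{Rational limiting densities} \label{sec:rational}

Call a parse tree $T$ \emph{good} if $M(T)$ is a simple member of $\cM$.
By Lemma~\ref{lem:recognize}, this depends only on the type of $T$.
By Lemma~\ref{lem:parse}, for $n \geq 1$,
\[ \exM(n) = \max\{|T| : T \text{ is good and } r(T) = n\}. \]

Let $N$ be the number of types and let $K = 2^N$.
A \emph{pump} is a pair $(S, S')$, where $S$ is a parse tree with at most $K$ leaves, $S'$ is a proper subtree of $S$ with the same type as $S$, and some good tree has a vertex of this type.
The pump \emph{fits} every good tree that has a vertex of this type.
Its \emph{size} is $|S| - |S'|$, which is positive, and its \emph{rank} is $r(S) - r(S')$.
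Since there are finitely many labels, there are finitely many pumps.

A pump can be inserted any number of times into a tree that it fits.

\begin{lemma} \label{lem:up}
If a pump of size $s$ and rank $\rho$ fits a good tree $T$, then for each $j \geq 0$ there is a good tree $T_j$ with
\[ |T_j| = |T| + js \qquad \text{and} \qquad r(T_j) = r(T) + j\rho. \]
\end{lemma}

\begin{proof}
Let the pump be $(S, S')$, and let $U_0$ be a subtree of $T$ with the same type as $S$.
Inductively, obtain $U_{j+1}$ from $S$ by replacing $S'$ with $U_j$.
By Lemma~\ref{lem:replace}, all the $U_j$ have the same type, and each step adds $s$ to the number of leaves and $\rho$ to the rank.
Obtain $T_j$ from $T$ by replacing $U_0$ with $U_j$, and apply Lemma~\ref{lem:replace} once more.
\end{proof}

Simple $\F$-representable matroids of bounded rank have bounded size, so Lemma~\ref{lem:up} implies that every pump has positive rank.
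We define the \emph{density} of a pump to be its size divided by its rank.
Removing pumps from a tree gives an upper bound on its number of leaves.

\begin{lemma} \label{lem:down}
Let $T$ be a good tree and let $d \geq 0$.
If every pump that fits $T$ has density at most $d$, then $|T| \leq d\, r(T) + K$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and may assume that $|T| > 2^N$.
Then a deepest leaf of $T$ has an ancestor at distance $N$, and the subtree rooted at this ancestor has at most $2^N$ leaves.
Two of the $N + 1$ vertices on the path from the ancestor to the leaf have the same type.
Their subtrees form a pump $(S, S')$ that fits $T$, say of size $s$ and rank $\rho$.

Obtain $T'$ from $T$ by replacing $S$ with $S'$.
By Lemma~\ref{lem:replace}, $T'$ is good and each of its vertices has the type that it had in $T$.
So every pump that fits $T'$ also fits $T$, and by induction
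\[ |T| = |T'| + s \leq d\, r(T') + K + d\rho = d\, r(T) + K. \qedhere \]
\end{proof}

There are arbitrarily large good trees, so Lemma~\ref{lem:down} with $d = 0$ shows that a pump exists.
Let $\Delta$ be the largest density of a pump. It is a positive rational number, and we now see that it is the \emph{limiting density} $\lim_{n \rightarrow \infty} \exM(n)/n$ of $\cM$.

\begin{theorem} \label{thm:bounded}
The function $\exM(n) - \Delta n$ is bounded.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:down} gives $\exM(n) \leq \Delta n + K$.
For the lower bound, fix a pump of density $\Delta$, say of rank $\rho$, and a good tree $T$ that it fits.
Given $n \geq r(T)$, choose a tree $T_j$ from Lemma~\ref{lem:up} with $n \leq r(T_j) < n + \rho$.
Then $|T_j| \geq \Delta j \rho \geq \Delta(n - r(T))$, so Lemma~\ref{lem:step} gives
\[ \exM(n) \geq |T_j| - 2|W|\rho \geq \Delta n - \Delta\, r(T) - 2|W|\rho. \qedhere \]
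\end{proof}

\section{The extremal function} \label{sec:extremal}

Call a good tree $T$ \emph{extremal} if $|T| = \exM(r(T))$.

\begin{lemma} \label{lem:tight}
If $T$ is an extremal tree of sufficiently large rank, then some pump of density $\Delta$ fits $T$.
\end{lemma}

\begin{proof}
There are finitely many pumps, so we can choose $d$ with $0 \leq d < \Delta$ such that no pump has density strictly between $d$ and $\Delta$.
By Theorem~\ref{thm:bounded}, $\exM(n) > dn + K$ for all large $n$.
Now apply Lemma~\ref{lem:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the least common multiple of the ranks of the pumps of density $\Delta$, so that $\Delta p$ is an integer.
Let $n$ be large and let $T$ be an extremal tree of rank $n$.
By Lemma~\ref{lem:tight}, some pump of density $\Delta$ fits $T$; call its rank $\rho$.
Lemma~\ref{lem:up} with $j = p / \rho$ gives
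\[ \exM(n + p) \geq \exM(n) + \Delta p. \]
Thus, writing $f(n) = \exM(n) - \Delta n$, the difference $f(n + p) - f(n)$ is a non-negative integer for all large $n$.
By Theorem~\ref{thm:bounded}, $f$ is bounded, so it is eventually constant on each residue class $i$ modulo $p$.
This constant is the required rational number $a_i$.
\end{proof}

\subsection*{Path-width}

The \emph{path-width} of a matroid $M$ is the least $t$ for which $E(M)$ can be ordered so that $\lambda_M(A) \leq t$ for every initial segment $A$.
The trees that we have constructed also give the following result of \cite{Kapadia}.

\begin{theorem} \label{thm:path}
There is an integer $t$ such that, for every $n$, some simple rank-$n$ member of $\cM$ with $\exM(n)$ elements has path-width at most $t$.
\end{theorem}

\begin{proof}
We first check that $\lambda_{M(T)}(A) \leq w$ whenever $A$ is the leaf set of a subtree $U$ of a parse tree $T$.
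Let $B$ be the set of other leaves and let $X = X(U)$.
Expanding the products above $U$, we see that the labels outside $U$ define a piece $Y$ on $B$ such that
\[ X(T)^0 = \{(x, y) : (x, a) \in X \text{ and } (y, a) \in Y \text{ for some } a \in W\}. \]
This space contains $X^0 \times Y^0$ with codimension at most $w$.
So in $M(T)$ the sets $A$ and $B$ have ranks at most $r(X)$ and $r(Y)$, respectively, while $r(T) \geq r(X) + r(Y) - w$. Hence $\lambda_{M(T)}(A) \leq w$.

Take $p$ and $m$ from the proof of Theorem~\ref{thm:main}, with $m$ large enough that Lemma~\ref{lem:tight} applies to all ranks greater than $m$.
We may ignore the finitely many ranks up to $m$.
For each $n \in \{m + 1, \ldots, m + p\}$, fix an extremal tree $T$ of rank $n$ and a pump of density $\Delta$ that fits it.
By Theorem~\ref{thm:main}, the trees $T_j$ of Lemma~\ref{lem:up} include extremal trees of ranks $n, n + p, n + 2p, \ldots$.
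Order the leaves of $T_j$ so that the leaf sets of its nested subtrees $U_0, \ldots, U_j$ are initial segments.
Every initial segment is obtained from one of these, or from the empty set, by adding at most $\max\{K, |T|\}$ elements, and each added element raises $\lambda$ by at most one.
So $M(T_j)$ has path-width at most $w + \max\{K, |T|\}$. Only $p$ trees $T$ are involved, and the theorem follows.
\end{proof}

\end{document}
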